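\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\NR}{\mathrm{NR}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
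\newcommand{\Comp}{\mathrm{Comp}}

\begin{document}

\title[Simple compatible Lie algebras]{Double extensions and the classification problem for simple compatible Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classification of finite-dimensional simple compatible Lie algebras is a wild problem, and that it is as hard as the classification of all compatible Lie algebras. We introduce a double extension of compatible Lie algebras and determine its ideals and, in the nondegenerate case, its isomorphisms. With it we embed the isomorphism classes of arbitrary $m$-dimensional algebras with two bilinear products into those of simple compatible Lie algebras of dimension $10m+10$. We also show that simple compatible Lie algebras of dimension $n$ depend on at least $n^3/12-O(n^2)$ parameters. In these examples every linear combination of the two brackets is solvable of derived length at most three. This bound is sharp: for derived length at most two there is exactly one simple compatible Lie algebra.
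\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two Lie brackets on one vector space are compatible when they span a pencil of Lie brackets. We call the Lie algebras in the pencil its members. Such pencils are the linear case of bi-Hamiltonian structures, and they produce Lax representations and commuting integrals for many integrable systems (\cite{BB,GS,OS}). A compatible Lie algebra is simple if the two brackets are not both zero and have no common ideal other than $0$ and the whole space.

A basic problem for any class of algebras is to classify its finite-dimensional simple objects. For compatible Lie algebras, the results known to us concern special classes. Kantor and Persits listed the irreducible linear families of Lie brackets that satisfy an additional closedness condition (\cite{KP}, see also \cite{BB,Pan}). Koreshkov studied simple families in small dimensions (\cite{Kor}). Pencils with a semisimple member were constructed in \cite{GS,OS} and partly classified by Panasyuk (\cite{Pan}). The nilpotent and solvable cases were studied in \cite{LLL,FNOS}. Recently Garc\'ia-Mart\'inez, Ladra, Leite da Cunha and Lopes classified the two-dimensional compatible Lie algebras and showed that the theorems of Lie, Weyl and Levi fail (\cite{GLLL}). They also showed that the representation type of the solvable two-dimensional algebras is wild. These works leave open whether the simple algebras themselves can be classified.

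In this paper, we answer this question in the negative, in the usual sense that the problem contains the classification of pairs of matrices up to simultaneous similarity. We prove a stronger statement (Theorem \ref{thm:universal}). To every $m$-dimensional vector space with two arbitrary bilinear products we attach a simple compatible Lie algebra of dimension $10m+10$, which determines it up to isomorphism. So a list of the simple compatible Lie algebras would contain a list of all compatible Lie algebras, all Lie algebras and all associative algebras. We also show that the simple algebras of dimension $n$ depend on at least $n^3/12-O(n^2)$ parameters (Theorem \ref{thm:moduli}). The total number of structure constants is less than $n^3$, so the order of growth is the largest possible.

The members of our pencils are solvable of derived length at most three, and this is exactly where the problem becomes wild. We prove that no simple compatible Lie algebra has only nilpotent members, and that exactly one has only metabelian members (Proposition \ref{pro:nilpotent} and Theorem \ref{thm:metabelian}). Our results do not address the narrower problem of classifying pencils with a semisimple member.

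The main tool is a double extension, modeled on that of Medina and Revoy for Lie algebras with an invariant scalar product (\cite{MR}). We adjoin to a compatible Lie algebra the plane of parameters of the pencil. In the member with parameter $\lambda$, the vector $\lambda$ spans an ideal, and a complementary vector acts as a derivation. This ideal moves with $\lambda$, which allows the pencil to be simple although its members are solvable.

The paper is organized as follows. Section \ref{sec:bundle} contains the basic notions and describes a pencil as a bundle of Lie algebras over the projective line. In Section \ref{sec:small}, we treat pencils with nilpotent or metabelian members. In Section \ref{sec:double}, we construct double extensions and study their ideals and isomorphisms. In Section \ref{sec:wild}, we apply them to the classification problem.

Throughout, $\K$ is an algebraically closed field of characteristic $0$, and algebras are finite dimensional over $\K$.

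\section{Compatible Lie algebras and bundles over the projective line}\label{sec:bundle}

This section fixes the notation and collects the standard facts that are used later.

Let $\Lambda=\K^2$, with the skew-symmetric form $\langle u,v\rangle=u_1v_2-u_2v_1$. Given two skew-symmetric brackets $\pi_i=[-,-]_i$ on a vector space $\g$ and $\lambda\in\Lambda$, we write
$$[x,y]_\lambda=\lambda_1[x,y]_1+\lambda_2[x,y]_2,\qquad \g_\lambda=(\g,[-,-]_\lambda).$$

\begin{defi}
The triple $(\g,\pi_1,\pi_2)$ is a {\bf compatible Lie algebra} if every $\g_\lambda$ is a Lie algebra. The $\g_\lambda$ are its {\bf members}. Subalgebras, ideals, derivations and isomorphisms are taken with respect to both brackets. We call $\g$ {\bf simple} if $(\pi_1,\pi_2)\neq(0,0)$ and its only ideals are $0$ and $\g$.
\end{defi}

The subspace $\g^2=[\g,\g]_1+[\g,\g]_2$ is an ideal, so $\g^2=\g$ when $\g$ is simple.

By \cite{LSB}, compatible Lie algebra structures are the solutions of the Maurer-Cartan equations
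\begin{equation}\label{eq:MC}
[\pi_1,\pi_1]_\NR=0,\qquad[\pi_1,\pi_2]_\NR=0,\qquad[\pi_2,\pi_2]_\NR=0
\end{equation}
for the Nijenhuis-Richardson bracket. We denote the variety of these structures on $\K^n$ by $\Comp_n$. The second cohomology group $\mathcal H^2(\g,\g)$ of \cite{LSB} is the space of solutions of the linearization of \eqref{eq:MC} at $(\pi_1,\pi_2)$, modulo the pairs $([\pi_1,f]_\NR,[\pi_2,f]_\NR)$ with $f\in\mathfrak{gl}(\g)$.

\begin{ex}\label{ex:s}
The brackets $[u,v]_\lambda=\langle u,v\rangle\lambda$ make $\Lambda$ a compatible Lie algebra, which we denote by $\fs$. For $\lambda\ne0$ the only one-dimensional ideal of $\fs_\lambda$ is $\K\lambda$. Hence $\fs$ is simple, while all its members are metabelian.
\end{ex}

As is customary in bi-Hamiltonian geometry (see \cite{GZ}), we regard a pencil as a family over $\mathbb P^1=\mathbb P(\Lambda)$. Every vector bundle $\cE$ on $\mathbb P^1$ is a direct sum of line bundles $\cO(j)$ (\cite{Gro}). We write $\cE\ge k$ if all the degrees $j$ are at least $k$, and define $\cE\le k$ similarly. If $\cE\geq k$ and $\cF\le k-1$, then $\Hom(\cE,\cF)=0$. Hence the target of a generically surjective map from a bundle $\cE\ge0$ is again $\ge0$. A bundle is generated by its global sections exactly when it is $\geq 0$.

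Let $\cO(-1)$ be the tautological bundle. The formula
$$[x\otimes\lambda,y\otimes\lambda]=[x,y]_\lambda\otimes\lambda$$
makes $\cL=\g\otimes\cO(-1)$ a bundle of Lie algebras whose fibers are the members of $\g$. We have $H^0(\cL)=H^1(\cL)=0$. Subbundles of $\cL$ are $\le-1$, and quotient bundles are $\ge-1$. Maps between $\cL$ and direct sums of copies of $\cO(-1)$ are given by constant linear maps. For a subspace $U\subset\g$, the subbundle $U\otimes\cO(-1)$ is an ideal of $\cL$ if and only if $U$ is an ideal of $\g$.

Let $\cL^j\subset\cL$ be the subbundle whose generic fiber is the $j$-th term of the lower central series of the generic fiber of $\cL$, so that $\cL^1=\cL$. Then $[\cL^i,\cL^j]\subset\cL^{i+j}$.

\begin{lem}\label{lem:positive}
If $\g^2=\g$, then $\cL/\cL^2\ge0$.
\end{lem}
\begin{proof}
Otherwise $\cL/\cL^2$ has a summand $\cO(-1)$. The projection of $\cL$ onto this summand is given by a nonzero linear form on $\g$ that vanishes on $[\g,\g]_\lambda$ for all $\lambda$. This contradicts $\g^2=\g$.
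\end{proof}

\section{Pencils with nilpotent or metabelian members}\label{sec:small}

Here we determine the simple compatible Lie algebras whose members are all nilpotent or all metabelian.

\begin{pro}\label{pro:nilpotent}
Let $\g\neq0$ be a compatible Lie algebra whose members are all nilpotent. Then $\g^2\ne\g$. In particular, $\g$ is not simple.
\end{pro}
\begin{proof}
Suppose that $\g^2=\g$. By Lemma \ref{lem:positive}, $\cL/\cL^2\ge0$. The bracket induces generically surjective maps
$$(\cL/\cL^2)\otimes(\cL^j/\cL^{j+1})\longrightarrow\cL^{j+1}/\cL^{j+2},$$
so $\cL^j/\cL^{j+1}\ge0$ for all $j$ by induction. Since all fibers of $\cL$ are nilpotent, $\cL^j=0$ for $j>\dim\g$. Hence $\deg\cL\ge0$. But $\deg\cL=-\dim\g<0$.
\end{proof}

\begin{thm}\label{thm:metabelian}
A simple compatible Lie algebra whose members are all metabelian is isomorphic to $\fs$.
\end{thm}
\begin{proof}
Let $\g$ be such an algebra. Then $\cA=\cL^2$ is a nonzero abelian ideal of $\cL$. The quotient $\cT=\cL/\cA$ is abelian, and $\cT\geq0$ by Lemma \ref{lem:positive}. The space $T=H^0(\cT)$ generates $\cT$ and acts on $\cA$ by commuting bundle endomorphisms.

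Since $H^0(\cL)=H^1(\cL)=0$, the connecting map $\tau:T\to H^1(\cA)$ is an isomorphism. We claim that
\begin{equation}\label{eq:cocycle}
a\cdot\tau(b)=b\cdot\tau(a),\qquad\forall~a,b\in T.
\end{equation}
Indeed, lift $a,b$ to sections $a_i,b_i$ of $\cL$ on the two standard charts, $i=0,1$. Put $\alpha=a_1-a_0$ and $\beta=b_1-b_0$. These \v Cech cocycles represent $\tau(a)$ and $\tau(b)$. As $\cA$ is abelian,
$$a\cdot\beta-b\cdot\alpha=[a_1,b_1]-[a_0,b_0],$$
and the right-hand side is a coboundary with values in $\cA$.

Let $-k$ be the largest degree of a summand of $\cA$. The sum of the summands of this degree has the form $W\otimes\cO(-k)$ and is preserved by all endomorphisms of $\cA$. A common eigenvector of $T$ in $W$ gives a direct summand $\cZ\cong\cO(-k)$ of $\cA$ on which $T$ acts by a linear form $\chi$. Since $T$ generates $\cT$, the bundle $\cZ$ is an ideal of $\cL$. If $k=1$, then $\cZ$ comes from a one-dimensional ideal of $\g$, which is impossible. So $k\ge2$, and $\cA/\cZ\le-2$.

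Put $\cQ=\cL/\cZ$. Next we show that every $s\in H^0(\cQ)$ is central in $\cQ$. Let $a\in T$ be the image of $s$. Since $a$ lifts to $\cQ$, the class $\tau(a)$ comes from $H^1(\cZ)$. By \eqref{eq:cocycle},
$$a\cdot\tau(b)=\chi(b)\tau(a),\qquad\forall~b\in T.$$
The classes $\tau(b)$ map onto $H^1(\cA/\cZ)$, so $a$ acts on $H^1(\cA/\cZ)$ as zero. By Serre duality, the transpose of $a$ kills all global sections of $(\cA/\cZ)^*\otimes\cO(-2)$. This bundle is generated by its global sections, so $a$ acts on $\cA/\cZ$ as zero. Hence $\ad_s:\cQ\to\cQ$ factors through a map $\cT\to\cA/\cZ$. Such a map vanishes, because $\cT\ge0$ and $\cA/\cZ\le-2$.

Thus the sum $\cQ^+$ of the summands of $\cQ$ of nonnegative degree is central. The quotient $\cQ/\cQ^+$ is a sum of copies of $\cO(-1)$. So the preimage of $\cQ^+$ in $\cL$ is $U\otimes\cO(-1)$ for an ideal $U$ of $\g$. It contains $\cZ$, so $U\neq0$ and therefore $U=\g$. Hence $\cQ$ is abelian, and $\cA=\cZ$.

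If $\chi=0$, all members of $\g$ are nilpotent, contrary to Proposition \ref{pro:nilpotent}. So $\chi\neq0$. Now \eqref{eq:cocycle} reads $\chi(a)\tau(b)=\chi(b)\tau(a)$, which forces $\dim T=1$. Therefore $\cT\cong\cO$ and $\dim\g=2$.

Finally, choose a nonzero skew-symmetric form $\theta$ on $\g$. Then $[x,y]_\lambda=\theta(x,y)\sigma(\lambda)$ for a linear map $\sigma:\Lambda\to\g$, which is bijective since $\g^2=\g$. Identifying $\g$ with $\Lambda$ by $\sigma$, we get $[u,v]_\lambda=c\langle u,v\rangle\lambda$ with $c\neq0$. The map $u\mapsto cu$ is then an isomorphism onto $\fs$.
\end{proof}

\section{Double extensions of compatible Lie algebras}\label{sec:double}

In this section, we construct a large supply of simple compatible Lie algebras and show how to recover the input of the construction.

\subsection{The construction and its ideals}

\begin{defi}
An {\bf extension datum} is a triple $(\fa,\omega,D)$, where $\fa$ is a compatible Lie algebra, $\omega$ is a skew-symmetric bilinear form on $\fa$, and $D$ is a derivation of $\fa$, such that
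\begin{align}
\omega([x,y]_\lambda,z)+\omega([y,z]_\lambda,x)+\omega([z,x]_\lambda,y)&=0,\label{eq:closed}\\
\omega(Dx,y)+\omega(x,Dy)&=\omega(x,y)\label{eq:conformal}
\end{align}
for all $x,y,z\in\fa$ and $\lambda\in\Lambda$. It is {\bf nondegenerate} if $\omega$ is nondegenerate and $D$ is invertible. An isomorphism of data is an isomorphism of compatible Lie algebras that preserves $\omega$ and $D$.
\end{defi}

Given an extension datum, define skew-symmetric brackets on $\fE=\fa\oplus\Lambda$ by
\begin{equation}\label{eq:double}
[x,y]^\fE_\lambda=[x,y]_\lambda+\omega(x,y)\lambda,\qquad
[u,x]^\fE_\lambda=\langle u,\lambda\rangle Dx,\qquad
[u,v]^\fE_\lambda=\langle u,v\rangle\lambda,
\end{equation}
where $x,y\in\fa$ and $u,v\in\Lambda$. On the right-hand sides, the parameter $\lambda$ is also viewed as an element of $\fE$.

\begin{pro}\label{pro:double}
The brackets \eqref{eq:double} make $\fE$ a compatible Lie algebra.
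\end{pro}
\begin{proof}
The brackets are linear in $\lambda$. Fix $\lambda\neq0$ and choose $t\in\Lambda$ with $\langle t,\lambda\rangle=1$. By \eqref{eq:closed}, the subspace $N_\lambda=\fa\oplus\K\lambda$ is a Lie algebra, namely the central extension of $\fa_\lambda$ by the cocycle $\omega$. By \eqref{eq:conformal}, the map $x+\beta\lambda\mapsto Dx+\beta\lambda$ is a derivation of $N_\lambda$. This map is $[t,-]^\fE_\lambda$. Hence
\begin{equation}\label{eq:semidirect}
\fE_\lambda=\K t\ltimes N_\lambda
\end{equation}
is a Lie algebra.
\end{proof}

We call $\fE=\fE(\fa,\omega,D)$ the {\bf double extension} of the datum.

\begin{ex}
For $\fa=0$ we get $\fs$. For abelian $\fa$, nondegenerate $\omega$ and $D=\frac12\Id$ we get, up to a scalar, a pencil inside the family
$$[x,y]_v=\langle v,x\rangle y-\langle v,y\rangle x-\langle x,y\rangle v$$
of brackets on a symplectic vector space. This family appears in the list of Kantor and Persits (\cite{KP}).
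\end{ex}

\begin{thm}\label{thm:simple}
The ideals of $\fE(\fa,\omega,D)$ are the following:
\begin{itemize}
\item[\rm(i)] the $D$-stable ideals of $\fa$ that are contained in the kernel of $\omega$;
\item[\rm(ii)] the subspaces $J\oplus\Lambda$, where $J$ is an ideal of $\fa$ containing $D\fa$.
\end{itemize}
In particular, the double extension of a nondegenerate datum is simple.
\end{thm}
\begin{proof}
By \eqref{eq:double}, these subspaces are ideals, and an ideal contained in $\fa$ is of type (i). Let $I$ be an ideal containing an element $x+u$ with $x\in\fa$ and $0\ne u\in\Lambda$. For $v\in\Lambda$, take the bracket with $v$ in the member with parameter $v$:
$$[x+u,v]^\fE_v=-\langle v,v\rangle Dx+\langle u,v\rangle v=\langle u,v\rangle v.$$
The vectors $v$ with $\langle u,v\rangle\ne0$ span $\Lambda$, so $\Lambda\subset I$. Then $I=J\oplus\Lambda$ with $J=I\cap\fa$. By \eqref{eq:double}, $J$ is an ideal of $\fa$ containing $D\fa$.
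\end{proof}

\subsection{Isomorphisms of double extensions}

\begin{thm}\label{thm:iso}
Let $(\fa,\omega,D)$ and $(\fa',\omega',D')$ be nondegenerate data. The isomorphisms between their double extensions are exactly the maps $\varphi\oplus\Id_\Lambda$, where $\varphi$ is an isomorphism of data.
\end{thm}
\begin{proof}
Such maps are clearly isomorphisms. Conversely, let $\Phi:\fE\to\fE'$ be an isomorphism, and let $\lambda\ne0$. Since $D$ is invertible, \eqref{eq:semidirect} shows that the derived algebra of $\fE_\lambda$ is $N_\lambda$. Since $\omega$ is nondegenerate, the center of $N_\lambda$ is $\K\lambda$. The same holds for $\fE'$. Therefore $\Phi(N_\lambda)=N'_\lambda$ and $\Phi(\K\lambda)=\K\lambda$ for every $\lambda\ne0$.

We have $\fa=\bigcap_{\lambda\neq0}N_\lambda$, so $\Phi$ restricts to a bijection $\varphi:\fa\to\fa'$. Moreover, $\Phi$ preserves every line in $\Lambda$, so it acts on $\Lambda$ by a scalar $c\ne0$. The third formula in \eqref{eq:double} gives $c^2=c$, so $c=1$. The first two formulas now say that $\varphi$ preserves the brackets, the form and the derivation.
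\end{proof}

\subsection{Graded compatible Lie algebras}

We obtain nondegenerate data by the familiar passage from an invertible derivation to a symplectic form on a cotangent Lie algebra (see for instance \cite{BBM}).

Let $\fn=\fn_1\oplus\cdots\oplus\fn_r$ be a compatible Lie algebra that is graded with respect to both brackets. Some of the $\fn_j$ may be zero. Let $\delta$ be the derivation that acts on $\fn_j$ by $j/(2r+1)$. Let $\fa=\fn\oplus\fn^*$, where $\fa_\lambda$ is the semidirect product of $\fn_\lambda$ with its coadjoint representation:
$$[x,\xi]_\lambda(y)=-\xi([x,y]_\lambda),\qquad[\fn^*,\fn^*]_\lambda=0.$$
These brackets are linear in $\lambda$, so $\fa$ is a compatible Lie algebra. Define
$$\omega(x+\xi,y+\eta)=\eta(\delta x)-\xi(\delta y),\qquad D(x+\xi)=\delta x+(\xi-\xi\circ\delta).$$

\begin{lem}\label{lem:cotangent}
The triple $(\fa,\omega,D)$ is a nondegenerate extension datum.
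\end{lem}
\begin{proof}
The map $x+\xi\mapsto\delta x-\xi\circ\delta$ and the projection onto $\fn^*$ are derivations of $\fa$, and $D$ is their sum. Both $\fn$ and $\fn^*$ are isotropic and $D$-stable. For $x\in\fn$ and $\eta\in\fn^*$,
$$\omega(Dx,\eta)+\omega(x,D\eta)=\eta(\delta^2x)+\eta(\delta x)-\eta(\delta^2x)=\omega(x,\eta),$$
which proves \eqref{eq:conformal}. The only nontrivial case of \eqref{eq:closed} has two arguments $x,y\in\fn$ and one argument $\zeta\in\fn^*$. Its left-hand side is then
$$\zeta\big(\delta[x,y]_\lambda-[\delta x,y]_\lambda-[x,\delta y]_\lambda\big)=0.$$
Finally, $\delta$ and $\Id-\delta$ are invertible, so the datum is nondegenerate.
\end{proof}

We write $\fS(\fn)$ for the double extension of this datum. It depends on the grading and on $r$.

\begin{thm}\label{thm:graded}
Let $\fn$ and $\fn'$ be compatible Lie algebras graded by $1,\dots,r$.
\begin{itemize}
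\item[\rm(1)] $\fS(\fn)$ is a simple compatible Lie algebra of dimension $2\dim\fn+2$ that contains $\fn$ as a subalgebra.
\item[\rm(2)] $\fS(\fn)\cong\fS(\fn')$ if and only if $\fn\cong\fn'$ as graded compatible Lie algebras.
\item[\rm(3)] Suppose that $\fn=P\oplus C$ with graded subspaces $P$ and $C$, where $[\fn,\fn]_\lambda\subset C$ and $[\fn,C]_\lambda=0$ for all $\lambda$. Then every member of $\fS(\fn)$ is solvable of derived length at most three.
\end{itemize}
\end{thm}
\begin{proof}
(1) Simplicity follows from Lemma \ref{lem:cotangent} and Theorem \ref{thm:simple}. Since $\omega$ vanishes on $\fn\times\fn$, the subspace $\fn$ is a subalgebra with its original brackets.

(2) A graded isomorphism $\fn\to\fn'$ induces an isomorphism of data. Conversely, by Theorem \ref{thm:iso}, an isomorphism $\fS(\fn)\to\fS(\fn')$ restricts to an isomorphism $\fa\to\fa'$ that intertwines $D$ and $D'$. The eigenvalues of $D$ on $\fn^*$ are greater than $1/2$, and those on $\fn$ are less than $1/2$. Thus $\fn_j$ is the full eigenspace of $D$ with eigenvalue $j/(2r+1)$, and it is mapped onto $\fn'_j$.

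(3) Let $C^\perp\subset\fn^*$ be the annihilator of $C$. The subspace $C\oplus C^\perp$ is central in $\fa_\lambda$, contains $[\fa,\fa]_\lambda$, and is isotropic for $\omega$. Hence for $\lambda\neq0$ the second derived algebra of $\fS(\fn)_\lambda$ lies in the abelian subalgebra $C\oplus C^\perp\oplus\K\lambda$.
\end{proof}

\section{The classification problem for simple compatible Lie algebras}\label{sec:wild}

We now show that the isomorphism problem for arbitrary algebras is a special case of the isomorphism problem for simple compatible Lie algebras. Then we count parameters.

\subsection{Universality}

Let $V$ be a vector space of dimension $m\ge1$ with two bilinear products $\mu_1,\mu_2$. No identities are assumed. Take four copies $X,Y,Z,W$ of $V$, and denote the copies of $x\in V$ by $x_X,x_Y,x_Z,x_W$. Let $\fn(V)$ be the direct sum of the following nine spaces, placed in the indicated degrees:
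$$\begin{array}{c|ccccccccc}
\text{space}&X&Z&\K q&Y&W&V^*&\K p_X&\K p_Z&\K p_Y\\ \hline
\text{degree}&1&2&3&4&5&6&7&8&10
\end{array}$$
For $x,y\in V$, $\xi\in V^*$ and $R\in\{X,Y,Z\}$, define
\begin{align}
[x_X,y_Y]_\lambda&=\big(\lambda_1\mu_1(x,y)+\lambda_2\mu_2(x,y)\big)_W,\label{eq:n1}\\
[q,x_Z]_\lambda&=\lambda_1x_W,\label{eq:n2}\\
[\xi,x_R]_\lambda&=\lambda_1\xi(x)p_R.\label{eq:n3}
\end{align}
All brackets that do not follow from these by skew-symmetry are zero. The brackets respect the grading and take values in the central subspace
$$C=W\oplus\K p_X\oplus\K p_Y\oplus\K p_Z.$$
So the Jacobi identity holds for every $\lambda$, and $\fn(V)$ is a graded compatible Lie algebra of dimension $5m+4$. We take $r=10$ and put $\g(V)=\fS(\fn(V))$.

\begin{thm}\label{thm:universal}
For every $(V,\mu_1,\mu_2)$, the compatible Lie algebra $\g(V)$ is simple of dimension $10m+10$, and its members are solvable of derived length at most three. Moreover,
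$$\g(V)\cong\g(V')\quad\Longleftrightarrow\quad(V,\mu_1,\mu_2)\cong(V',\mu_1',\mu_2').$$
\end{thm}
\begin{proof}
The first assertion follows from parts (1) and (3) of Theorem \ref{thm:graded}. An isomorphism $V\to V'$ clearly induces an isomorphism $\g(V)\to\g(V')$.

Suppose that $\g(V)\cong\g(V')$. By Theorem \ref{thm:graded}(2), there is a graded isomorphism $\fn(V)\to\fn(V')$. The nine degrees are distinct. So this isomorphism consists of linear bijections $f_X,f_Y,f_Z,f_W:V\to V'$ and $h:V^*\to V'^*$, together with nonzero scalars $c_q,c_X,c_Y,c_Z$ on the lines spanned by $q,p_X,p_Y,p_Z$.

Let $f:V\to V'$ be the inverse of the transpose of $h$. Preservation of \eqref{eq:n3} means that $(h\xi)(f_Rx)=c_R\xi(x)$. That is, $f_R=c_Rf$ for $R=X,Y,Z$. Preservation of \eqref{eq:n2} gives $f_W=c_qc_Zf$. Preservation of \eqref{eq:n1} then gives
$$\mu_i'(fx,fy)=\kappa\, f\mu_i(x,y),\qquad i=1,2,\qquad\text{where }\kappa=\frac{c_qc_Z}{c_Xc_Y}.$$
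Hence $\kappa^{-1}f$ is an isomorphism $(V,\mu_1,\mu_2)\to(V',\mu_1',\mu_2')$.
\end{proof}

In particular, $V\mapsto\g(V)$ embeds the isomorphism classes of all nonzero compatible Lie algebras into those of the simple ones.

\begin{cor}\label{cor:wild}
The classification of simple compatible Lie algebras is wild. More precisely, to each pair $(A,B)$ of $d\times d$ matrices one can attach a simple compatible Lie algebra of dimension $10d+20$, whose structure constants are affine functions of the entries of $A$ and $B$. Two of these algebras are isomorphic if and only if the pairs are simultaneously similar.
\end{cor}
\begin{proof}
Let $V=\K e\oplus\K^d$. For $v\in\K^d$, put
$$\mu_1(e,e)=e,\qquad\mu_2(e,e)=0,\qquad\mu_1(e,v)=Av,\qquad\mu_2(e,v)=Bv,\qquad\mu_i(v,V)=0.$$
The structure constants of $\g(V)$ are affine in $A$ and $B$ by construction, and similar pairs give isomorphic algebras.

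Conversely, let $f$ be an isomorphism between the algebras $V$ and $V'$ attached to $(A,B)$ and $(A',B')$. Since $\K^d$ is the left annihilator for $\mu_1$, it is preserved by $f$. The equation $\mu_1'(fe,fe)=fe$ gives $fe\in e+\K^d$. Therefore $fA=A'f$ and $fB=B'f$ on $\K^d$. Now apply Theorem \ref{thm:universal}.
\end{proof}

\subsection{Numbers of parameters}

The simple structures form a Zariski open subset of $\Comp_n$. Indeed, having an ideal of a given dimension is a closed condition, because Grassmannians are projective. The next theorem shows that this open subset is large.

\begin{thm}\label{thm:moduli}
Let $n\ge4$, and put
$$m=\lfloor n/2\rfloor-1,\qquad d(n)=\tfrac23m(m^2-1)=\tfrac1{12}n^3+O(n^2).$$
Then $\Comp_n$ contains an affine space of dimension $d(n)$ that consists of simple compatible Lie algebras with members of derived length at most three. Consequently:
\begin{itemize}
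\item[\rm(1)] an algebraic family in $\Comp_n$ that meets every isomorphism class of simple algebras has at least $d(n)-n^2$ parameters;
\item[\rm(2)] every $\g$ in this affine space satisfies $\dim\mathcal H^2(\g,\g)\ge d(n)-n^2$.
\end{itemize}
\end{thm}
\begin{proof}
Let $U$ be a vector space of dimension $m$. Let $B$ be the space of $\beta\in\wedge^2U^*\otimes U^*$ such that
$$\beta(x,y,z)+\beta(y,z,x)+\beta(z,x,y)=0.$$
The cyclic sum maps $\wedge^2U^*\otimes U^*$ onto $\wedge^3U^*$. Hence
$$\dim B=m\binom m2-\binom m3=\tfrac13m(m^2-1).$$

Suppose first that $n$ is even. For $(\beta_1,\beta_2)\in B\oplus B$, let $\fa=U\oplus U^*$, where $U^*$ is central and
$$[x,y]_i=\beta_i(x,y,-)\in U^*,\qquad x,y\in U.$$
Let $\omega(x+\xi,y+\eta)=\eta(x)-\xi(y)$, and let $D$ act by $1/3$ on $U$ and by $2/3$ on $U^*$. Then $D$ is a derivation and \eqref{eq:conformal} holds. Condition \eqref{eq:closed} is the equation defining $B$. The datum is nondegenerate, so its double extension is simple of dimension $2m+2=n$.

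If $n$ is odd, fix a nonzero symmetric bilinear form $b$ on $U$. Adjoin to $\fa$ a vector $q$ with
$$[q,x]_\lambda=\lambda_1b(x,-)\quad(x\in U),\qquad[q,U^*]_\lambda=0,\qquad\omega(q,-)=0,\qquad Dq=\tfrac13q.$$
The only new case of \eqref{eq:closed} is the triple $(q,x,y)$ with $x,y\in U$, and it holds because $b$ is symmetric. The derivation $D$ is invertible, and the kernel $\K q$ of $\omega$ is not an ideal. By Theorem \ref{thm:simple}, the double extension is simple. Its dimension is $2m+3=n$.

In both cases the second derived algebra of $\fE_\lambda$ lies in the abelian subalgebra $U^*\oplus\K\lambda$. The brackets of $\fE$ depend injectively and affinely on $(\beta_1,\beta_2)$, which gives the required affine space.

Assertion (1) follows since $\dim\GL_n=n^2$. For (2), the directions of the affine space solve the linearization of \eqref{eq:MC} at each of its points, and the coboundaries form a space of dimension at most $n^2$.
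\end{proof}

\begin{cor}
A simple compatible Lie algebra of dimension $n$ whose members are all solvable exists if and only if $n=2$ or $n\ge4$.
\end{cor}
\begin{proof}
Existence follows from Example \ref{ex:s} and Theorem \ref{thm:moduli}. In dimension one both brackets vanish. A three-dimensional solvable Lie algebra is metabelian, since its derived algebra is nilpotent of dimension at most two. So Theorem \ref{thm:metabelian} excludes $n=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} I. Bajo, S. Benayadi and A. Medina, Symplectic structures on quadratic Lie algebras, \emph{J. Algebra} 316 (2007), 174--188.

\bibitem{BB} A. V. Bolsinov and A. V. Borisov, Compatible Poisson brackets on Lie algebras, \emph{Math. Notes} 72 (2002), 10--30.

\bibitem{FNOS} A. Fern\'andez Ouaridi, R. M. Navarro, B. A. Omirov and G. O. Solijanova, Solvable compatible Lie algebras with a given nilradical, arXiv:2602.24094.

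\bibitem{GLLL} X. Garc\'ia-Mart\'inez, M. Ladra, B. Leite da Cunha and S. A. Lopes, Representations of compatible Lie algebras, arXiv:2606.29032.

\bibitem{GZ} I. M. Gelfand and I. Zakharevich, Webs, Veronese curves, and bihamiltonian systems, \emph{J. Funct. Anal.} 99 (1991), 150--178.

\bibitem{GS} I. Z. Golubchik and V. V. Sokolov, Compatible Lie brackets and integrable equations of the principal chiral model type, \emph{Funct. Anal. Appl.} 36 (2002), 172--181.

\bibitem{Gro} A. Grothendieck, Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann, \emph{Amer. J. Math.} 79 (1957), 121--138.

\bibitem{KP} I. L. Kantor and D. B. Persits, On closed bundles of linear Poisson brackets (in Russian), in: \emph{IX All-Union Geometric Conference}, Kishinev, 1988.

\bibitem{Kor} N. A. Koreshkov, Simple Lie sheaves of small dimensions, \emph{Sib. Math. J.} 55 (2014).

\bibitem{LLL} M. Ladra, B. Leite da Cunha and S. A. Lopes, A classification of nilpotent compatible Lie algebras, \emph{Rend. Circ. Mat. Palermo (2)} 74 (2025).

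\bibitem{LSB} J. Liu, Y. Sheng and C. Bai, Maurer-Cartan characterizations and cohomologies of compatible Lie algebras, \emph{Sci. China Math.} 66 (2023), 1177--1198.

\bibitem{MR} A. Medina and P. Revoy, Alg\`ebres de Lie et produit scalaire invariant, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 18 (1985), 553--561.

\bibitem{OS} A. V. Odesskii and V. V. Sokolov, Compatible Lie brackets related to elliptic curve, \emph{J. Math. Phys.} 47 (2006), 013506.

\bibitem{Pan} A. Panasyuk, Compatible Lie brackets: towards a classification, \emph{J. Lie Theory} 24 (2014), 561--623.

\end{thebibliography}

\end{document}
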